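\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\charge}{charge}
\DeclareMathOperator{\Des}{Des}

\begin{document}

\title{Cyclic Eigenspaces and Kirillov-Reshetikhin Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be the representation of a simple Lie algebra underlying a tensor product of Kirillov-Reshetikhin crystals of any untwisted affine type. We show that the eigenspaces of the cyclic rotation of $U^{\otimes k}$ deform to modules over the quantum group, and that the crystal bases of these modules are the residue classes of the energy function modulo $k$. In type $A$ this proves the conjecture of McDonough, Pylyavskyy and Wang on the characters of Kirillov-Reshetikhin dual equivalence graphs. In all types it gives a positive rule for plethysms with cyclic characters, including the Lie powers of $U$, and it gives the eigenvalues of every permutation on every multiplicity space of $U^{\otimes k}$. We also find the connected components of a tensor product of affinized Kirillov-Reshetikhin crystals, which yields a third description of the same strata.
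\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra and let $U$ be a finite-dimensional $\g$-module. The rotation
\[
\gamma(v_1\otimes v_2\otimes\cdots\otimes v_k)=v_2\otimes\cdots\otimes v_k\otimes v_1
\]
commutes with $\g$, so it cuts $U^{\otimes k}$ into $k$ submodules, one for each power of a primitive $k$th root of unity $\zeta$. Their characters are the plethysms $\ell_k^{(i)}[\ch U]$ with the cyclic characters of Foulkes \cite{Fo}. For $k=2$ one gets the symmetric and exterior squares. For $i=1$ one gets the character of the degree $k$ part of the free Lie algebra on $U$ \cite{Kl}. The crystal of $U^{\otimes k}$ lists the irreducible summands, but it does not sort them into eigenspaces, because rotating tensor factors is not a map of crystals.

McDonough, Pylyavskyy and Wang \cite{MPW} proposed a way to sort them when $\g=\fsl_n$ and $U$ is a tensor product of modules of rectangular shape. The crystal is then a tensor product of Kirillov-Reshetikhin (KR) crystals, and so has an affine structure. From it they built the Kirillov-Reshetikhin dual equivalence graph (KR DEG), and they proved that its connected components are residue classes of Shimozono's charge \cite{Sh}. They conjectured that the characters of the components are those of the eigenspaces of $\gamma$ \cite[Conjecture 5.2]{MPW}. The known cases were $U=\CC^n$, due to Kra\'skiewicz and Weyman \cite{KW}; products of rows or of columns, due to Lascoux, Leclerc and Thibon \cite{LLT}; and a single rectangle, due to Iijima \cite{Ii}.

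We prove this conjecture in a stronger form and for every $\g$. Let $W$ be a tensor product of KR modules over the quantum affine algebra of $\g$, with crystal $B$ and classical limit $U$. Let $D$ be the energy function on $B^{\otimes k}$, which plays the role of charge. Our main result, Theorem \ref{t:main}, constructs an operator $\sigma$ on $W^{\otimes k}$ that commutes with $U_q(\g)$ and satisfies $\sigma^k=1$. At $q=1$ it becomes $\gamma$, and at $q=0$ it becomes the diagonal operator $\zeta^D$. An eigenspace of $\gamma$ and a residue class of $D$ are therefore two specializations of one module. In particular,
\begin{equation}\label{e:main}
\sum_{\substack{b\in B^{\otimes k}\\ D(b)\equiv i \bmod k}} e^{\wt(b)}=\ell_k^{(i)}[\ch U].
\end{equation}
The only hypothesis is that the KR crystals in question exist, in the sense of Section \ref{ss:KR}. This is known for all KR modules of types $A$, $B$, $C$, $D$, and for all fundamental modules of exceptional type.

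The description of the strata by connectivity also holds in every type. A walk in an affine crystal has a winding number, the net number of $0$-arrows that it uses, and an edge of a KR DEG is a walk of winding number zero. Theorem \ref{t:winding} determines how a closed walk can wind each factor of a tensor product of KR crystals. It follows that, when $B$ is not itself a tensor power, two elements of $B^{\otimes k}$ lie in the same stratum exactly when a walk of winding number zero joins them.

Our arguments build on several earlier ideas. Chari and Greenstein \cite{CG} used an operator like $\sigma$ to split loop modules into simple summands, and they studied the characters and crystal bases of these summands in a special case in type $A$. Greenstein and Lamprou \cite{GL} described the crystals for powers of a fundamental module. The energy function was obtained from the $R$-matrix at $q=0$ in \cite{KMN}. Rotation of invariant tensors was studied in all types by Westbury \cite{We}, who also discusses energy, and by Fontaine and Kamnitzer \cite{FK}. The closest relatives of Theorem \ref{t:winding} are the description of level zero extremal weight crystals \cite{BN,NS}, which concerns fundamental factors, and the monodromy of affine Kazhdan-Lusztig cells in type $A$ \cite{CLP}. Our proof of it uses the carrier of the box-ball system \cite{FOY}.

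Section \ref{s:background} fixes notation and states the facts on KR modules that we quote. Section \ref{s:rotation} constructs $\sigma$ and proves the main theorem. Section \ref{s:components} treats connected components. Section \ref{s:characters} deduces the conjecture of \cite{MPW} and extends to all $U$ as above Stembridge's rule \cite{St} for the eigenvalues of a permutation.

\section{Background}\label{s:background}

\subsection{Quantum Affine Algebras}
Let $I_0$ be the set of Dynkin nodes of $\g$, with simple roots $\alpha_i$, fundamental weights $\omega_i$, weight lattice $P$ and highest root $\theta$. Write $V(\nu)$ for the irreducible $\g$-module of highest weight $\nu$. The untwisted affine diagram has nodes $I=I_0\cup\{0\}$, and $\alpha_0=\delta-\theta$.

Let $U_q'(\hat\g)$ be the quantum affine algebra over $\CC(q)$, with generators $e_i,f_i,K_i^{\pm1}$ for $i\in I$. We normalize $q$ so that every $q_i$ is a positive integer power of $q$, and we use the coproduct
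\[
\Delta(e_i)=e_i\otimes K_i^{-1}+1\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes 1+K_i\otimes f_i,\qquad
\Delta(K_i)=K_i\otimes K_i.
\]
The generators with $i\in I_0$ generate $U_q(\g)$. All modules are finite-dimensional and of type $1$. For $x\in\CC^\times$, the \emph{twist} $M_x$ of a module $M$ is the same vector space, with the actions of $e_0$ and $f_0$ multiplied by $x$ and $x^{-1}$. Thus $(M\otimes N)_x=M_x\otimes N_x$ and $(M_x)_y=M_{xy}$.

For $c\in\{0,1\}$, let $A_c\subset\CC(q)$ be the ring of functions regular at $q=c$. An \emph{$A_c$-lattice} $L$ in a module is the $A_c$-span of a basis of weight vectors. Its \emph{reduction} is $\bar L=L/(q-c)L$. We also use bars for the reductions of vectors and maps.

\subsection{Crystals}
A \emph{crystal base} of $M$ will mean a pair $(L,B)$ of the following kind. The $A_0$-lattice $L$ is stable under the Kashiwara operators $\te_i,\tf_i$. The set $B$ consists of lines in the weight spaces of $\bar L$, and $\bar L$ is their direct sum. The operators $\te_i,\tf_i$ send each line of $B$ to a line of $B$ or to $0$, and for $b,b'\in B$ we have $\tf_ib=b'$ if and only if $\te_ib'=b$.

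Using lines in place of vectors includes the crystal pseudobases of \cite{OS}. It also makes $(L,B)$ a crystal base of every twist $M_x$, where $\te_0$ and $\tf_0$ are multiplied by $x$ and $x^{-1}$. For a fixed $i$, choosing vectors along each $i$-string gives a crystal base in the usual sense for the $i$th copy of quantum $\fsl_2$. The tensor product rule therefore holds: for vectors $v\in b$ and $v'\in b'$,
\[
\te_i(v\otimes v')=\begin{cases}\te_iv\otimes v' & \varphi_i(b)\geq\varepsilon_i(b')\\ v\otimes\te_iv' & \varphi_i(b)<\varepsilon_i(b')\end{cases}
\qquad\quad
\tf_i(v\otimes v')=\begin{cases}\tf_iv\otimes v' & \varphi_i(b)>\varepsilon_i(b')\\ v\otimes\tf_iv' & \varphi_i(b)\leq\varepsilon_i(b').\end{cases}
\]
Here $\varepsilon_i(b)$ and $\varphi_i(b)$ count how many times $\te_i$ and $\tf_i$ can be applied to $b$. The components of $B$ for the colors in $I_0$ are its \emph{classical components}. Each is the crystal of some $V(\nu)$ and has one \emph{highest weight element}.

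\subsection{Kirillov-Reshetikhin Modules}\label{ss:KR}
Let $r\in I_0$ and $s\geq1$. A \emph{KR module} $W^{r,s}$ is a simple module whose Drinfeld polynomial is $\prod_{j=1}^s(1-aq_r^{s+1-2j}z)$ at the node $r$ and $1$ at the other nodes, where $a\in\CC^\times q^{\ZZ}$. Let $u$ be a nonzero vector of weight $s\omega_r$. We quote three standard facts.

\begin{prop}\label{p:facts}
KR modules have the following properties.
\begin{enumerate}
\item The weights of $W^{r,s}$ lie in $s\omega_r-\sum_{i\in I_0}\ZZ_{\geq0}\alpha_i$. The weight $s\omega_r-m\alpha_r$ has multiplicity one for $0\leq m\leq s$, and does not occur for $m>s$.
\item For KR modules $W$ and $W'$, there is a nonzero homomorphism $W\otimes W'\to W'\otimes W$.
\item The vectors obtained from $u$ by applying words in the $e_i$ and $f_i$, $i\in I$, span an $A_1$-lattice $L_1$. These generators make $\bar L_1$ a module over $\g\otimes\CC[t^{\pm1}]$, with $e_0$ and $f_0$ in degrees $1$ and $-1$. For some $c\in\CC^\times$ and $m\geq1$, the ideal $\g\otimes(t-c)^m\CC[t^{\pm1}]$ acts by zero.
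\end{enumerate}
\end{prop}

In (1), the listed weight spaces form the simple quantum affine $\fsl_2$-module with the given Drinfeld polynomial, which has dimension $s+1$ \cite{CP91}. The map in (2) is the leading Laurent coefficient of the normalized $R$-matrix \cite{AK,Ka}. Part (3) is the construction of the classical limit \cite{CP01,Ch,Mo}.

We say that the \emph{KR crystal $B^{r,s}$ exists} if, for some $a$, the module $W^{r,s}$ has a crystal base $(L_0,B^{r,s})$ whose crystal is simple in the sense of \cite{AK}. This holds for all $r,s$ in types $A$, $B$, $C$, $D$ \cite{OS,Ok}, and for $s=1$ in all types \cite{Ka}. We consider only such pairs $(r,s)$. The one consequence of simplicity that we use is the following.

\begin{prop}[\cite{AK}]\label{p:connected}
Every tensor product of KR crystals is connected.
\end{prop}

We fix one module $W^{r,s}$ with a crystal base for each pair $(r,s)$, and we choose $u\in L_0\setminus qL_0$. Twisting by $x$ multiplies the number $c$ of Proposition \ref{p:facts}(3) by $x$ and leaves the crystal base alone. We may therefore assume that $c=1$.

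\begin{defn}
A \emph{KR product} is a module $N=W^{r_1,s_1}_{x_1}\otimes\cdots\otimes W^{r_p,s_p}_{x_p}$ with $x_1,\ldots,x_p\in\CC^\times$. Taking tensor products over the factors gives a vector $u$, an $A_0$-lattice $L_0$, an $A_1$-lattice $L_1$ and a crystal $B$, none of which depends on the twists. The $\g$-module $\bar L_1$ is the \emph{classical limit} of $N$.
\end{defn}

The vector $u$ spans its weight space and is nonzero in both reductions. We also write $u$ for the corresponding element of $B$. For $\g=\fsl_n$, the classical limit of $W^{r,s}$ is the irreducible module of rectangular shape $(s^r)$.

\subsection{Energy}
Let $B$ be a tensor product of KR crystals.

\begin{defn}
The \emph{local energy} is the function $H\colon B\otimes B\to\ZZ$ that vanishes at $u\otimes u$, is constant on classical components, and satisfies
\[
H(\te_0(b\otimes b'))=H(b\otimes b')+\begin{cases}-1&\text{if $\te_0$ acts on $b$}\\ \hphantom{-}1&\text{if $\te_0$ acts on $b'$}\end{cases}
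\]
whenever $\te_0(b\otimes b')\neq0$. The \emph{energy} of an element of $B^{\otimes k}$ is
\[
D(b_1\otimes\cdots\otimes b_k)=\sum_{j=1}^{k-1}(k-j)\,H(b_j\otimes b_{j+1}).
\]
\end{defn}

The existence of $H$ is standard \cite{KMN}, and it also follows from Lemma \ref{l:upper} below. The energy is often defined with an extra boundary term, which is a multiple of $k$ and plays no role here.

\begin{lemma}\label{l:energy}
The energy is constant on classical components, and $D(\te_0b)\equiv D(b)+1\bmod k$ whenever $\te_0b\neq0$.
\end{lemma}

\begin{proof}
If $\te_i$ acts on the factor $b_j$ of $b$, then by the tensor product rule it also acts on $b_j$ in $b_{j-1}\otimes b_j$ and in $b_j\otimes b_{j+1}$. For $i\neq0$ no local energy changes. For $i=0$, the energy changes by $(k-j+1)-(k-j)=1$ if $j>1$, and by $1-k$ if $j=1$.
\end{proof}

\subsection{Cyclic Characters}
Symmetric functions act on characters by plethysm, with the power sum $p_m$ acting by $e^\beta\mapsto e^{m\beta}$. The weight-graded trace of $\gamma^j$ on $U^{\otimes k}$ is $p_{k/g}[\ch U]^g$, where $g=\gcd(j,k)$. Hence the $\zeta^i$-eigenspace of $\gamma$ has character $\ell_k^{(i)}[\ch U]$, where
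\[
\ell_k^{(i)}=\frac1k\sum_{j=1}^{k}\zeta^{-ij}\,p_{k/\gcd(j,k)}^{\gcd(j,k)}
\]
is the $i$th \emph{cyclic character}.

\section{The quantum rotation}\label{s:rotation}

In this section, $W=W^{r_1,s_1}\otimes\cdots\otimes W^{r_p,s_p}$ has crystal $B$ and classical limit $U$. The lattices $L_0$ and $L_1$ of $W^{\otimes k}$ reduce to $\bigoplus_{b\in B^{\otimes k}}b$ and to $U^{\otimes k}$, respectively.

\begin{thm}\label{t:main}
There is a linear operator $\sigma$ on $W^{\otimes k}$ with the following properties.
\begin{enumerate}
\item It commutes with $U_q(\g)$, and $\sigma^k=1$.
\item It preserves $L_0$, and its reduction acts on each line $b\in B^{\otimes k}$ by $\zeta^{D(b)}$.
\item It preserves $L_1$, and its reduction is the rotation $\gamma$ of $U^{\otimes k}$.
\end{enumerate}
The $\zeta^i$-eigenspace of $\sigma$ is a $U_q(\g)$-module whose crystal is $\{b\in B^{\otimes k}\mid D(b)\equiv i\bmod k\}$ and whose reduction at $q=1$ is the $\zeta^i$-eigenspace of $\gamma$. In particular, \eqref{e:main} holds.
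\end{thm}

\begin{example}
Let $\g=\fsl_2$ and $W=W^{1,1}$. The homomorphism $W_x\otimes W\to W\otimes W_x$ that fixes $u\otimes u$ acts on the trivial $U_q(\g)$-summand by
\[
\frac{x-q^2}{1-xq^2}.
\]
At $q=0$ this is $x$, reflecting that $H=1$ on this summand. At $q=1$ it is $-1$, the eigenvalue of the flip, as long as $x\neq1$. For $x=-1$ it does not depend on $q$, and the map is the operator $\sigma$ for $k=2$.
\end{example}

We build $\sigma$ from homomorphisms of this kind. The next two lemmas control them at $q=0$ and at $q=1$. In both, the reason is that the reduction of the source is generated by $\bar u$.

\begin{lemma}\label{l:zero}
Let $N$ be a KR product, and let $N'$ be obtained by reordering its factors, each keeping its twist. There is a unique homomorphism $\rho\colon N\to N'$ with $\rho(u)=u'$. It satisfies $\rho(L_0)\subset L_0'$, and its reduction commutes with the Kashiwara operators.
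\end{lemma}

\begin{proof}
Let $\phi\colon N\to N'$ be any nonzero homomorphism. After multiplying by a power of $q$, we may assume that $\phi(L_0)\subset L_0'$ and $\bar\phi\neq0$. Homomorphisms commute with Kashiwara operators, and by Proposition \ref{p:connected} the vector $\bar u$ generates $\bar L_0$ under these operators. Hence $\bar\phi(\bar u)\neq0$. Comparing weights gives $\phi(u)=cu'$, and $c$ must be a unit of $A_0$. Thus $\rho=c^{-1}\phi$ has the required properties. We have also shown that a homomorphism which kills $u$ is zero, and this gives uniqueness.

It remains to see that a nonzero $\phi$ exists. For two factors this is Proposition \ref{p:facts}(2). In general, write the reordering as a sequence of adjacent exchanges, and compose the two-factor maps $\rho$, tensored with identities. The composite sends $u$ to $u'$.
\end{proof}

By uniqueness, $\rho$ is inverse to the corresponding map $N'\to N$. Its reduction therefore gives an isomorphism of crystals, the combinatorial $R$-matrix.

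\begin{lemma}\label{l:one}
Let $N=W^{r,s}_x\otimes W^{r',s'}_y$ and $N'=W^{r',s'}_y\otimes W^{r,s}_x$, where $x\neq y$. Then $\rho(L_1)\subset L_1'$, and the reduction of $\rho$ at $q=1$ is the flip $v\otimes v'\mapsto v'\otimes v$.
\end{lemma}

\begin{proof}
At $q=1$ each $K_i$ acts as the identity. So $\bar L_1$ and $\bar L_1'$ are ordinary tensor products of $\g\otimes\CC[t^{\pm1}]$-modules, and the flip is a homomorphism between them. For large $m$, the loop algebra acts on the two factors through $\g\otimes\CC[t]/(t-x)^m$ and $\g\otimes\CC[t]/(t-y)^m$. Since $x\neq y$, it maps onto the direct sum of these two Lie algebras. Each factor is generated by its highest weight vector, so $\bar u$ generates $\bar L_1$.

Choose $n\in\ZZ$ so that $\phi=(q-1)^n\rho$ sends $L_1$ into $L_1'$ and has nonzero reduction. Then $\bar\phi(\bar u)\neq0$. As $\phi(u)=(q-1)^nu'$, we get $n=0$. Now $\bar\rho$ and the flip agree on the generator $\bar u$, so they are equal.
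\end{proof}

\begin{lemma}\label{l:compare}
Let $\tau$ be an operator of finite order on a KR product that commutes with $U_q(\g)$ and preserves $L_0$ and $L_1$. Let $E$ be its eigenspace for $\xi\in\CC$. For $c\in\{0,1\}$, the intersection $E\cap L_c$ is an $A_c$-lattice in $E$, and its reduction is the $\xi$-eigenspace of $\bar\tau$ on $\bar L_c$. In particular, the $\xi$-eigenspaces in $\bar L_0$ and $\bar L_1$ have the same character.
\end{lemma}

\begin{proof}
The projection $\pi$ onto $E$ is a polynomial in $\tau$ with complex coefficients, so it preserves $L_c$ and the weight spaces. Hence $L_c=\pi L_c\oplus(1-\pi)L_c$, and $\pi L_c=E\cap L_c$ reduces to the image of $\bar\pi$. Each weight component of $\pi L_c$ is free over $A_c$, with rank equal to the dimension of that weight space of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Consider the KR products
\[
M=W\otimes W_\zeta\otimes\cdots\otimes W_{\zeta^{k-1}}
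\qquad\text{and}\qquad
M_\zeta=W_\zeta\otimes\cdots\otimes W_{\zeta^{k-1}}\otimes W.
\]
As $U_q(\g)$-modules, both are equal to $W^{\otimes k}$. The second is obtained from the first by moving the first $p$ factors to the end. Let $\sigma\colon M\to M_\zeta$ be the map of Lemma \ref{l:zero}, regarded as an operator on $W^{\otimes k}$. In terms of the action on $M$, it satisfies
\[
\sigma e_0=\zeta\, e_0\sigma,\qquad \sigma f_0=\zeta^{-1}f_0\sigma,
\]
and it commutes with the other generators. Hence $\sigma^k$ is an endomorphism of $M$ that fixes $u$. By the uniqueness in Lemma \ref{l:zero}, $\sigma^k=1$. This proves (1).

By the same lemma, $\sigma$ preserves $L_0$. Its reduction fixes $\bar u$, commutes with $\te_i$ and $\tf_i$ for $i\neq0$, and satisfies
\[
\bar\sigma\te_0=\zeta\,\te_0\bar\sigma,\qquad \bar\sigma\tf_0=\zeta^{-1}\tf_0\bar\sigma.
\]
By Lemma \ref{l:energy}, the set of lines $b$ on which $\bar\sigma$ acts by $\zeta^{D(b)}$ is closed under all Kashiwara operators. It contains $u$, and $B^{\otimes k}$ is connected. This proves (2).

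Moving the first $p$ factors to the end takes $p^2(k-1)$ adjacent exchanges, and $\sigma$ is the composite of the corresponding two-factor maps. Each exchange involves one factor with twist $1$ and one with twist $\zeta^j$, where $0<j<k$. By Lemma \ref{l:one}, each of these maps respects the $A_1$-lattices and reduces to a flip. The composite of the flips is $\gamma$. This proves (3).

The remaining assertions follow from Lemma \ref{l:compare} with $\tau=\sigma$.
\end{proof}

\section{Connected components of affinized crystals}\label{s:components}

Let $B=B_1\otimes\cdots\otimes B_p$, where $B_a=B^{r_a,s_a}$. A \emph{walk} in $B$ is a sequence of elements, each obtained from the previous one by a specified Kashiwara operator. Its \emph{winding vector} lies in $\ZZ^p$. The $a$th coordinate is the number of steps in which $\te_0$ acts on the $a$th factor, minus the number in which $\tf_0$ does. The sum of the coordinates is the \emph{winding number}. The winding vectors of closed walks at a given element form a subgroup $\Gamma(B)\subset\ZZ^p$. It does not depend on the element, because $B$ is connected.

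The \emph{affinization} of $B_a$ is the crystal $\hat B_a=B_a\times\ZZ$, in which $\te_0$ raises the second coordinate by one, $\tf_0$ lowers it by one, and the other operators fix it. We set $\wt(b,x)=\wt(b)+x\delta$. Let $\hat B=\hat B_1\otimes\cdots\otimes\hat B_p=B\times\ZZ^p$. Every element of $\hat B$ is connected to some $(u,x)$, and $(u,x)$ is connected to $(u,x')$ exactly when $x-x'\in\Gamma(B)$. So the components of $\hat B$ are indexed by $\ZZ^p/\Gamma(B)$.

\begin{thm}\label{t:winding}
The group $\Gamma(B)$ consists of all $x\in\ZZ^p$ such that $x_a=x_{a'}$ whenever $(r_a,s_a)=(r_{a'},s_{a'})$.
\end{thm}

\begin{example}\label{ex:sl2}
For $\g=\fsl_2$, write $B^{1,s}$ as $C_s=\{0,1,\ldots,s\}$, with $u=0$. The operators $\tf_1$ and $\te_0$ send $m$ to $m+1$, and $\te_1$ and $\tf_0$ send $m$ to $m-1$. In $C_2\otimes C_1$, the closed walk
\[
1\otimes0\xrightarrow{\ \te_0\ }2\otimes0\xrightarrow{\ \te_1\ }1\otimes0
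\]
has winding vector $(1,0)$. By the theorem, $C_2\otimes C_2$ has no closed walk with this winding vector.
\end{example}

We prove the two inclusions separately. The first comes from Lemma \ref{l:zero}. For the second we settle the case of $\fsl_2$, and then find copies of that case along edges of the weight polytope of $B$.

\subsection{The upper bound on $\Gamma(B)$}

\begin{lemma}\label{l:upper}
If $(r_a,s_a)=(r_{a'},s_{a'})$ and $x\in\Gamma(B)$, then $x_a=x_{a'}$.
\end{lemma}

\begin{proof}
Take a closed walk at $u$ with winding vector $x$. In the KR product with all twists equal to $1$, its word of Kashiwara operators multiplies $\bar u$ by some $c\neq0$. Let $N$ be obtained by twisting the $a$th factor by $2$, and $N'$ by twisting the $a'$th factor by $2$. The same word multiplies $\bar u$ by $2^{x_a}c$ in $N$, and by $2^{x_{a'}}c$ in $N'$. But $N'$ is a reordering of $N$, so these two scalars are equal by Lemma \ref{l:zero}.
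\end{proof}

This also constructs the local energy on $B\otimes B$. Take any walk from $u\otimes u$ to $b\otimes b'$, and subtract the total winding of the left copy of $B$ from that of the right copy. By the lemma the result does not depend on the walk, and it has the defining properties of $H(b\otimes b')$.

\subsection{The lower bound on $\Gamma(B)$}

\begin{lemma}\label{l:sl2}
Let $\g=\fsl_2$ and $B=C_{s_1}\otimes\cdots\otimes C_{s_p}$. For every $j\geq0$, the vector $(\min(j,s_1),\ldots,\min(j,s_p))$ lies in $\Gamma(B)$.
\end{lemma}

\begin{proof}
Define a bijection $\hat C_s\otimes\hat C_1\to\hat C_1\otimes\hat C_s$ by
\[
(m,x)\otimes(\epsilon,y)\longmapsto(\epsilon',y-h)\otimes(m',x+h),
\]
where
\[
\begin{array}{c|cccc}
m\otimes\epsilon & 0\otimes0 & m\otimes0\ \ (m>0) & m\otimes1\ \ (m<s) & s\otimes1\\ \hline
\epsilon'\otimes m' & 0\otimes0 & 1\otimes(m-1) & 0\otimes(m+1) & 1\otimes s\\
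h & 0&0&1&0
\end{array}
\]
This is the affine combinatorial $R$-matrix, and it is an isomorphism of crystals. To check this directly, note that for each color $C_s\otimes C_1$ consists of just two strings, with $s+2$ and $s$ elements. In the language of \cite{FOY}, $C_s$ is a carrier that holds up to $s$ balls, $C_1$ is a box, and $h=1$ when the carrier picks up a ball. Composing $p$ such maps gives an isomorphism $\Phi\colon\hat B\otimes\hat C_1\to\hat C_1\otimes\hat B$.

We claim that if $\Phi(\beta\otimes z)=z'\otimes\beta'$, then $\beta$ and $\beta'$ lie in the same component of $\hat B$. Let $\kappa\colon\hat B\to\ZZ^p/\Gamma(B)$ be the function that is constant on components and sends $(u,x)$ to the class of $x$. A Kashiwara operator applied to $\beta\otimes z$ moves $\beta$ and $\beta'$ within their components, so it does not change $\kappa(\beta')-\kappa(\beta)$. Shifting the integer coordinate of any factor does not change this difference either. It is therefore a function on $B\otimes C_1$ that is constant along arrows. It vanishes at $u\otimes0$, and $B\otimes C_1$ is connected. The claim follows.

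Now start from $\beta=(u,0)$, where every carrier is empty, and use $\Phi$ to feed in $j$ full boxes followed by $s_1+\cdots+s_p$ empty ones. Suppose that an empty carrier of capacity $s$ reads the word $0^a1^j0^b$, where $b\geq m=\min(j,s)$. By the table, it picks up $m$ balls, outputs $0^{a+m}1^j0^{b-m}$, and ends empty. This applies to each carrier in turn, so the final state is $(u,x)$ with $x_a=\min(j,s_a)$. By the claim, $x\in\Gamma(B)$.
\end{proof}

\begin{lemma}\label{l:edge}
Let $\g$ be arbitrary and fix $r\in I_0$. Let $C$ be the affine $\fsl_2$-crystal $\bigotimes_{a:\,r_a=r}C_{s_a}$. Every vector of $\Gamma(C)$, extended by zero at the indices with $r_a\neq r$, lies in $\Gamma(B)$.
\end{lemma}

\begin{proof}
Let $\eta$ be the rational linear function on $P\oplus\ZZ\delta$ with $\eta(\delta)=\eta(\alpha_r)=0$ and $\eta(\alpha_i)=1$ for $i\in I_0\setminus\{r\}$. The real roots on which $\eta$ vanishes are those in $\pm\alpha_r+\ZZ\delta$.

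View the real roots as affine functions on the real Cartan subalgebra of $\g$, with $\delta=1$. The strip $0<\alpha_r<1$ is convex and contains the fundamental alcove. So there is a gallery inside the strip from the fundamental alcove to an alcove with a wall on the hyperplane $\alpha_r=1$. None of the walls that it crosses is parallel to the strip. Let $i_1,\ldots,i_l\in I$ be the labels of these walls. Put $w_0=1$, and let $w_j$ be $w_{j-1}$ times the simple reflection in $\alpha_{i_j}$. Then, for some $i\in I$,
\begin{equation}\label{e:gallery}
\eta(w_{j-1}\alpha_{i_j})\neq0\quad(1\leq j\leq l),\qquad w_l\alpha_i=\delta-\alpha_r.
\end{equation}

Let $F_a^j\subset\hat B_a$ be the set of elements $b$ at which $\eta(w_j\wt(b))$ is largest, and put $F^j=F_1^j\otimes\cdots\otimes F_p^j$. On any of our crystals, let $S_j$ be the involution that reverses every string of color $i_j$. It acts on weights by the reflection in $\alpha_{i_j}$, so it maps $F_a^{j-1}$ bijectively onto $F_a^j$. By \eqref{e:gallery} and maximality, either $\te_{i_j}$ kills all of $F_1^{j-1},\ldots,F_p^{j-1}$, or $\tf_{i_j}$ does. In both cases the tensor product rule shows that the involution $S_j$ of $\hat B$ acts on $F^{j-1}$ as $S_j\otimes\cdots\otimes S_j$. Hence
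\[
S=S_l\cdots S_1\colon F^0\to F^l
\]
is a bijection that acts factor by factor, keeps each element in its component of $\hat B$, and acts on weights by $w_l^{-1}$.

Since $\eta(\alpha_r)=\eta(w_l\alpha_i)=0$, each $F_a^0$ is a union of $r$-strings and each $F_a^l$ is a union of $i$-strings. On $F^0$ and on each $F_a^0$, define
\[
\te_1'=\te_r,\qquad \tf_1'=\tf_r,\qquad \te_0'=S^{-1}\te_iS,\qquad \tf_0'=S^{-1}\tf_iS.
\]
These operators preserve the components of $\hat B$. They obey the tensor product rule, because $S$ acts factor by factor. The operator $\te_0'$ adds $\delta-\alpha_r$ to the weight.

It remains to identify the factors. By Proposition \ref{p:facts}(1), $F_a^0$ consists of the elements with weight in $s_a\omega_{r_a}-\ZZ_{\geq0}\alpha_r+\ZZ\delta$. If $r_a\neq r$, then $s_a\omega_{r_a}-m\alpha_r$ is not a weight for $m>0$, since its reflection $s_a\omega_{r_a}+m\alpha_r$ is not one. So $F_a^0=\{u\}\times\ZZ$, and all four operators vanish on it.

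If $r_a=r$, then $F_a^0$ has exactly one element $(m,x)$ of weight $s_a\omega_r-m\alpha_r+x\delta$ for each $0\leq m\leq s_a$ and $x\in\ZZ$. The weight of $(0,x)$ pairs to $s_a$ with the coroot of $\alpha_r$, and to $-s_a$ with the coroot of $\delta-\alpha_r$. So both $\tf_1'$ and $\te_0'$ can be applied to it $s_a$ times. Comparing weights, $\tf_1'(m,x)=(m+1,x)$ and $\te_0'(m,x)=(m+1,x+1)$ for $m<s_a$. Thus $F_a^0=\hat C_{s_a}$.

A closed walk in $C$ with winding vector $x$ now gives a sequence of primed operators that leads from $(u,0)$ to $(u,x)$ in $F^0$, with $x$ extended by zero. These two elements are therefore connected in $\hat B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:winding}]
One inclusion is Lemma \ref{l:upper}. For $j,s\geq1$, the number
\[
2\min(j,s)-\min(j-1,s)-\min(j+1,s)
\]
is $1$ if $s=j$ and $0$ otherwise. By Lemmas \ref{l:sl2} and \ref{l:edge}, $\Gamma(B)$ therefore contains the indicator vector of $\{a\mid(r_a,s_a)=(r,j)\}$ for all $r$ and $j$. This gives the other inclusion.
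\end{proof}

Let $d$ be the greatest common divisor of the multiplicities with which the pairs $(r,s)$ occur in $B$. Reordering the factors gives an isomorphism $B\cong (B')^{\otimes d}$, where $B'$ is again a tensor product of KR crystals. We use it to regard the energy $D$ of $(B')^{\otimes d}$ as a function on $B$.

\begin{cor}\label{c:three}
Two elements of $B$ are joined by a walk of winding number zero if and only if their energies are congruent modulo $d$. The classes of this equivalence relation are thus the crystals of the $d$ eigenspaces in Theorem \ref{t:main}, applied to $B'$ and $k=d$.
\end{cor}

\begin{proof}
By Lemma \ref{l:energy}, the change in $D$ along a walk is congruent to its winding number modulo $d$. By Theorem \ref{t:winding}, the winding numbers of closed walks form the group $d\ZZ$. So a walk whose winding number is divisible by $d$ can be followed by a closed walk that brings the total to zero.
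\end{proof}

\section{Characters of connected components}\label{s:characters}

We return to the notation $W$, $B$, $U$ of Section \ref{s:rotation}. Since $D$ is constant on classical components, \eqref{e:main} is a positive rule.

\begin{cor}\label{c:rule}
The multiplicity of $V(\nu)$ in $\ell_k^{(i)}[\ch U]$ is the number of highest weight elements $b\in B^{\otimes k}$ with $\wt(b)=\nu$ and $D(b)\equiv i\bmod k$. For $i=1$, this is the multiplicity of $V(\nu)$ in the degree $k$ part of the free Lie algebra on $U$.
\end{cor}

Let $R$ be a sequence of rectangles with $n$ cells in total, and let $B^R$ be the corresponding tensor product of crystals of tableaux with entries at most $n$. The vertices of the KR DEG $\mathcal T(R)$ are the elements of $B^R$ that contain each entry once. For such a $T$, let $\Des(T)$ be the set of $j<n$ for which $j+1$ precedes $j$ in the row reading word, and let $F_{\Des(T)}$ be the fundamental quasisymmetric function. Suppose that the distinct rectangles $R_1,\ldots,R_l$ occur $m_1,\ldots,m_l$ times, and put $d=\gcd(m_1,\ldots,m_l)$. By \cite[Theorem 4.1]{MPW}, the components of $\mathcal T(R)$ are the residue classes of charge modulo $d$. The following theorem is then \cite[Conjecture 5.2]{MPW}.

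\begin{thm}\label{t:MPW}
For every sequence of rectangles $R$ and every integer $i$,
\[
\sum_{\substack{T\in\mathcal T(R)\\ \charge(T)\equiv i\bmod d}}F_{\Des(T)}
=\ell_d^{(i)}\Big[s_{R_1}^{m_1/d}\cdots s_{R_l}^{m_l/d}\Big].
\]
\end{thm}

\begin{proof}
Charge is constant on classical components. Row insertion identifies the vertices of $\mathcal T(R)$ in a classical component of shape $\nu$ with the standard tableaux of shape $\nu$, and it preserves descents. So the left side is a sum of Schur functions $s_\nu$, one for each classical component whose charge is congruent to $i$. This settles the case $d=1$.

For $d>1$, every rectangle has fewer than $n$ rows, and $B^R$ is a tensor product of KR crystals for $\g=\fsl_n$ \cite{Sh}. (In \cite{MPW}, tensor factors are written in the opposite order and $\te_0$ is called $e_n$.) Reordering the factors preserves charge, and gives $B^R\cong B^{\otimes d}$ with $\ch U=\prod_js_{R_j}^{m_j/d}$. Charge vanishes at $u$, because the insertion tableau of two highest weight tableaux has no more rows than the taller one. By \cite[Lemmas 4.5 and 4.6]{MPW}, the operator $\te_0$ raises charge by $1$ modulo $d$. Lemma \ref{l:energy} and Proposition \ref{p:connected} now show that $\charge\equiv D\bmod d$. Finally, the partitions of $n$ index pairwise nonisomorphic irreducible $\fsl_n$-modules, so Corollary \ref{c:rule} gives the coefficient of every $s_\nu$.
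\end{proof}

The next corollary extends the evaluation of Hall-Littlewood functions at roots of unity \cite{LLT} to all tensor products of KR crystals.

\begin{cor}
If $\xi$ is a root of unity whose order $m$ divides $k$, then
\[
\sum_{b\in B^{\otimes k}}\xi^{D(b)}e^{\wt(b)}=p_m[\ch U]^{k/m}.
\]
\end{cor}

\begin{proof}
Write $\xi=\zeta^j$. By Theorem \ref{t:main}, the left side is the weight-graded trace of $\gamma^j$ on $U^{\otimes k}$.
\end{proof}

The method applies to an arbitrary permutation of the tensor factors. For $U=\CC^n$, the following is Stembridge's description of the eigenvalues of a permutation on a Specht module \cite{St}.

\begin{cor}\label{c:perm}
Let $w\in S_k$ have cycles of lengths $k_1,\ldots,k_l$. Write each $b\in B^{\otimes k}$ as $b^{(1)}\otimes\cdots\otimes b^{(l)}$ with $b^{(j)}\in B^{\otimes k_j}$. The eigenvalues of $w$ on $\Hom_\g(V(\nu),U^{\otimes k})$, with multiplicity, are the numbers
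\[
\exp\Big(2\pi\sqrt{-1}\,\sum_{j=1}^l\frac{D(b^{(j)})}{k_j}\Big),
\]
where $b$ runs over the highest weight elements of weight $\nu$.
\end{cor}

\begin{proof}
Let $\sigma_j$ be the operator of Theorem \ref{t:main} on $W^{\otimes k_j}$, for the root of unity $\exp(2\pi\sqrt{-1}/k_j)$. Then $\tau=\sigma_1\otimes\cdots\otimes\sigma_l$ satisfies the hypotheses of Lemma \ref{l:compare}. At $q=1$ it reduces to a permutation conjugate to $w$. At $q=0$ it acts on the line $b$ by the displayed number, which is constant on classical components. Now compare the multiplicities of $V(\nu)$ in the characters of the eigenspaces.
\end{proof}

Corollary \ref{c:perm} gives the $S_k$-character of each multiplicity space. So the local energies of the highest weight elements determine every plethysm $s_\lambda[\ch U]$. The resulting formula has signs, and we do not obtain a positive rule for general $\lambda$.

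\begin{example}
Let $\g=\mathfrak{so}_{2n}$ with $n\geq5$, and let $U=\CC^{2n}$, so that $B=B^{1,1}=\{1,\ldots,n,\bar n,\ldots,\bar1\}$. The local energy is $0$, $1$, $2$ on the classical components of weights $2\omega_1$, $\omega_2$, $0$. The highest weight elements of $B^{\otimes3}$ are listed below.
\[
\begin{array}{c|ccccccc}
b & 111 & 112 & 121 & 123 & 11\bar1 & 12\bar2 & 1\bar11\\ \hline
\wt(b) & 3\omega_1 & \omega_1+\omega_2 & \omega_1+\omega_2 & \omega_3 & \omega_1 & \omega_1 & \omega_1\\
D(b) & 0&1&2&3&2&3&4
\end{array}
\]
The fixed space of $\gamma$ is therefore $V(3\omega_1)\oplus V(\omega_3)\oplus V(\omega_1)$, which is $S^3U\oplus\Lambda^3U$. Each of the other two eigenspaces is isomorphic to $V(\omega_1+\omega_2)\oplus V(\omega_1)$. The three copies of $V(\omega_1)$ take all three residues, in agreement with the fact that $\gamma$ cyclically permutes the three contractions $U^{\otimes3}\to U$.
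\end{example}

\end{document}
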